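\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DistCut}{\textsc{DistCut}\xspace}
\newcommand{\DistProb}{\textsc{DistProb}\xspace}

\title{A Simpler Analysis of Arrival Times in\\
Random-Order Online Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit random-order online facility location with uniform opening costs,
for which Huang and Jiang (2026) gave a deterministic $2.42$-competitive
algorithm. We give a simpler proof of their theorem, for the same algorithm and
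with the same bound at every value of its parameter. The proof consists of an
inequality that holds for every arrival order, a random insertion, and a short
induction. A second induction yields their other upper bound, the ratio $2.59$
for a randomized algorithm, without the relaxed process and the equalization
lemmas of the original analysis.
\end{abstract}

\section{Introduction}

In online facility location, a problem due to Meyerson~\cite{Mey01}, requests
from a metric space appear one at a time. Each must be connected at once to an
open facility, at a cost equal to their distance, and new facilities can be
opened for a fixed price. The goal is to keep the total cost close to that of
the best offline solution. In the random-order model, an adversary picks the
$n$ requests and they are then shuffled uniformly.

Kaplan, Naori and Raz~\cite{KNR23} placed the best competitive ratio in this
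model between $2$ and $3$. Huang and Jiang~\cite{HJ26} improved the upper bound
by letting the opening decision depend on the arrival time. The two theorems
below and their algorithms are theirs. Our contribution is the simpler proofs.

\paragraph{The Cutoff Rule.}
The main theorem of~\cite{HJ26} concerns $\mu$-\DistCut, which opens a facility
at a request whose distance to the open facilities reaches a threshold that
grows with time.

\begin{theorem}[\cite{HJ26}; see Theorem~\ref{thm:cut}]
\label{thm:intro-cut}
Random-order online facility location with uniform opening costs admits a
deterministic algorithm with competitive ratio below $2.42$.
\end{theorem}

Section~\ref{sec:cut} proves this in about a page. It recovers the whole bound
$\max\{1+e^{-(1+\mu)}/\mu,\,2(1+\mu)\}$ for every $n$, and it does not need the
original restriction $\mu\le1$.

\paragraph{The Randomized Rule.}
The second algorithm of~\cite{HJ26}, $q_t$-\DistProb, gives up a little in
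random order to keep a guarantee in adversarial order. Its analysis, the longest
part of that paper, can also be done by a direct induction.

\begin{theorem}[\cite{HJ26}; see Theorem~\ref{thm:prob}]
\label{thm:intro-prob}
For a suitable sequence $(q_t)$, the competitive ratio of $q_t$-\DistProb is
below $2.59$ in random order and $O(\log n/\log\log n)$ in adversarial order.
\end{theorem}

This is proved in Section~\ref{sec:prob}, which is not needed for
Theorem~\ref{thm:intro-cut}. We do not revisit the lower bounds of~\cite{HJ26}.

\subsection{Our Techniques}

Like all the analyses just mentioned, ours treats one cluster of an optimal
solution at a time. Random insertion and backward induction are standard
devices. We explain what they replace and what we keep from earlier work.

\subsubsection{The Deterministic Algorithm}

Consider a cluster of $k$ requests whose first request $p$ arrives in round $T$
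and has connection cost $\delta$. From~\cite{HJ26} we keep the use of $p$ as an
anchor and the charge $\max\{1,k\delta\}$ for it. We replace both probabilistic
arguments of that proof.

\paragraph{Later requests.}
Huang and Jiang condition on the run up to round $T$ and bound the expected cost
of each later request in three cases. The conditioning creates a denominator
$n-T$, which they cancel against the connection cost saved by an opening, using
$\mu\le1$. We note instead that a request $u$ can pay more than $\delta+d(p,u)$
only if it arrives within $\mu n\,d(p,u)$ rounds after $p$. This event does not
involve the algorithm. We bound its probability by inserting $u$ into a random
order of the other requests, and no cancellation is needed.

\paragraph{The first request.}
To bound the anchor's charge, Huang and Jiang fix the order outside the cluster
and couple the runs for all possible values of $T$. They show that the decision
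at $p$ switches only once, estimate the tail of $T$ at the switch, and maximize
the result in two regimes. We look at a single round. If $p$ is already closer
to a facility than the current threshold, that threshold bounds $\delta$. If
not, then with probability at least $k/n$ it arrives now and opens, so
$\delta=0$. An inductive bound may therefore grow by a factor $e^{k/n}$ per
round. The only analytic fact required is $1+y\le e^y$.

\subsubsection{The Randomized Algorithm}

Here we keep the balanced openings of~\cite{KNR23}, in the center-excess form
of~\cite{HJ26}. The latter paper splits the cost at the first balanced opening
and dominates the waiting cost by an adversarial process. It then proves that
the value function of this process is concave and Lipschitz, and equalizes the
excesses first across requests and then across time. We state an \emph{affine}
bound on the remaining cost and check it over one round, in the manner of a
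verification argument in optimal control. The check uses Jensen's inequality and
Chebyshev's sum inequality in the same roles as~\cite{HJ26}, but now the concave
function is an explicit quadratic.

\subsection{Related Work}

For adversarial order, Fotakis~\cite{Fot08} determined the optimal ratio
$\Theta(\log n/\log\log n)$. Two recent papers build on~\cite{HJ26}. Peng and
Tang~\cite{PT26} extend the cutoff rule and the first-request anchor to
prescribed facility sites, with ratios $3.2805$ for uniform costs and $4.2674$
for arbitrary costs. They too condition on the first arrival time of a cluster.
Grandoni, Leonardi and Russo~\cite{GLR26} use center excesses to obtain
asymptotically tight bounds when batches of requests arrive in random order. The
only earlier proofs of Theorems~\ref{thm:intro-cut} and~\ref{thm:intro-prob}
that we know are those of~\cite{HJ26}. For background on random-order analysis,
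see~\cite{GS21}.

\section{Preliminaries}

Distances are scaled so that a facility costs $1$, and, as in~\cite{HJ26}, the
algorithm knows $n$. Requests at the same point count as distinct. The request
of round $t$ is $v_t$, and $F_t$ is the set of facilities open after that round,
with $F_0=\varnothing$ and $d(u,\varnothing)=\infty$. Let $x^+=\max\{x,0\}$.

In both algorithms, $v_t$ either \emph{opens} a facility at its own location and
pays $1$, or connects and pays $d(v_t,F_{t-1})$. We write $\ALG(S)$ for the total
paid by a set $S$ of requests, and $\ALG$ for the total paid by all of them.

The offline optimum is $\OPT=\min_F\{|F|+\sum_t d(v_t,F)\}$, where $F$ ranges
over finite subsets of the metric space. Fix an optimal solution. A
\emph{cluster} $C$ is the set of requests served by one of its facilities $c$.
Put $k=|C|$, $r_u=d(u,c)$ for $u\in C$, and $R(S)=\sum_{u\in S}r_u$ for
$S\subseteq C$. Then $\OPT=\sum_C(1+R(C))$, so a bound
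$\E[\ALG(C)]\le\lambda+\lambda'R(C)$ for every cluster gives
$\E[\ALG]\le\max\{\lambda,\lambda'\}\OPT$.

\section{The Cutoff Algorithm}
\label{sec:cut}

For $\mu>0$, let $\theta_t=(t-1)/(\mu n)$. The algorithm $\mu$-\DistCut opens
$v_t$ if and only if
\[
 d(v_t,F_{t-1})\ge\min\{1,\theta_t\}.
\]

\begin{theorem}
\label{thm:cut}
Let $\mu>0$ and $B=e^{-(1+\mu)}/\mu$. On any multiset of requests in random
order, $\mu$-\DistCut satisfies
\[
 \E[\ALG]\le\max\{1+B,\;2(1+\mu)\}\,\OPT.
\]
\end{theorem}

\begin{proof}
Call a request $u$ \emph{covered} in round $t$ if $d(u,F_{t-1})<\theta_t$. A
request that arrives uncovered opens. A request that arrives covered pays at
most its distance to the open facilities, since it opens only if that distance
is at least $1$.

Fix a cluster $C$, let $p=v_T$ be its first request, and let $\delta=d(p,F_T)$.
Since $p$ is covered or opens, $\delta\le\theta_T$. Call $u=v_t\in C$
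\emph{hasty} if
\[
 0<t-T\le\mu n\,d(p,u),
\]
and let $H$ be the number of hasty requests.

Every $u=v_t\in C\setminus\{p\}$ finds a facility within distance
$\delta+d(p,u)$. If $u$ is covered, it pays at most this much. If not, it pays
$1$, and it is hasty because $\theta_t\le\delta+d(p,u)\le\theta_T+d(p,u)$. The
request $p$ either pays $\delta$, or pays $1$ and has $\delta=0$. Hence, for
every arrival order,
\begin{equation}
\label{eq:path}
 \ALG(C)\le1+(k\delta-1)^++\sum_{u\in C}d(p,u)+H.
\end{equation}
It remains to take expectations. The last two terms depend on the order alone.

\begin{lemma}[Later requests]
\label{lem:later}
$\E\bigl[\sum_{u\in C}d(p,u)\bigr]\le2R(C)$ and $\E[H]\le2\mu R(C)$.
\end{lemma}

\begin{proof}
The first bound holds because $d(p,u)\le r_p+r_u$ and $p$ is uniform in $C$.

For the second, fix distinct $u,v\in C$. Generate the arrival order by shuffling
all requests other than $u$, and then inserting $u$ into one of the $n$ gaps,
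chosen uniformly. For $p=v$ to hold with $u$ hasty, the shuffle must put $v$
first among $C\setminus\{u\}$, and $u$ must land in one of the first
$\lfloor\mu n\,d(v,u)\rfloor$ gaps after $v$. Thus
\[
 \Prb[p=v\text{ and }u\text{ is hasty}]
 \le\frac1{k-1}\cdot\mu\,d(v,u)\le\frac{\mu(r_v+r_u)}{k-1}.
\]
Summing over the ordered pairs $(u,v)$ gives $\E[H]\le2\mu R(C)$.
\end{proof}

\begin{lemma}[First request]
\label{lem:first}
$\E[(k\delta-1)^+]\le B$.
\end{lemma}

\begin{proof}
The inequality $1+y\le e^y$ at $y=\mu(x-1)-1$ reads
\begin{equation}
\label{eq:exp}
 x-1\le Be^{\mu x}.
\end{equation}
Put $B_t=Be^{\mu k\theta_t}=Be^{k(t-1)/n}$. We prove the following by downward
induction on $t=n-k+1,\dots,1$; the case $t=1$ gives the lemma.
\begin{quote}
Conditioned on the identity of $p$ and on any prefix $v_1,\dots,v_{t-1}$ that
avoids $C$, the expectation of $(k\delta-1)^+$ is at most $B_t$.
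\end{quote}
The conditioning determines whether $p$ is covered in round $t$. If it is, then
$\delta<\theta_t$ because facilities stay open, and \eqref{eq:exp} gives
$(k\delta-1)^+\le B_t$.

Suppose it is not. The order within $C$ is independent of the positions of all
other requests, so $v_t\in C$ with conditional probability $k/(n-t+1)\ge k/n$.
In that event $p$ arrives uncovered and opens, so $\delta=0$. For $t=n-k+1$ the
event is certain, which starts the induction. For smaller $t$, the induction
hypothesis applies whenever the event fails, and the expectation is at most
$(1-k/n)B_{t+1}\le B_t$.
\end{proof}

By \eqref{eq:path} and the two lemmas, $\E[\ALG(C)]\le1+B+2(1+\mu)R(C)$ for
every cluster $C$.
\end{proof}

At $\mu=0.21$ we have $2(1+\mu)=2.42$, and $1+B<2.42$ because
$e^{-1.21}=0.298197\ldots<0.21\cdot1.42$. A slightly smaller $\mu$ puts both
terms below $2.42$, which proves Theorem~\ref{thm:intro-cut}.

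\section{\texorpdfstring{\DistProb}{DistProb} with Varying Multipliers}
\label{sec:prob}

Let $q_1,\dots,q_n\in[0,1]$ have mean $\bar q$. The algorithm $q_t$-\DistProb
opens $v_t$ surely if $d(v_t,F_{t-1})\ge1$, and with probability
$q_t\,d(v_t,F_{t-1})$ otherwise. Following~\cite{HJ26}, set $\Phi_{n+1}=0$ and
\[
 \Phi_t(x)=(1-q_tx)\bigl(x+\Phi_{t+1}(x)\bigr),\qquad
 \rho(q)=\max_{x\in[0,1]}\Phi_1(x)
 =\max_{x\in[0,1]}\;x\sum_{t=1}^n\prod_{s\le t}(1-q_sx).
\]

\begin{theorem}
\label{thm:prob}
If $q_1\ge\dots\ge q_n$, then in random order $q_t$-\DistProb satisfies
\[
 \E[\ALG]\le\max\{1+\rho(q),\;2(1+\bar q)\}\,\OPT.
\]
\end{theorem}

We apply this to the two-phase sequence of~\cite{HJ26}, with one intermediate
value at the change of phase to avoid a rounding error.

\begin{corollary}[Two-phase sequence]
\label{cor:phase}
Let $\alpha=0.293$, $\varepsilon=0.001$, and
$q_t=\max\{\varepsilon,\min\{1,\alpha n-t+1\}\}$. Then
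$\E[\ALG]\le2.588\,\OPT$ in random order, for every $n$.
\end{corollary}

\begin{lemma}[Adversarial order]
\label{lem:adv}
If $q_t\ge\varepsilon>0$ for all $t$, then
$\E[\ALG]\le O_\varepsilon(\log n/\log\log n)\,\OPT$ for every fixed arrival
order.
\end{lemma}

Together these give Theorem~\ref{thm:intro-prob}.
Sections~\ref{sec:tangent} and~\ref{sec:induction} prove
Theorem~\ref{thm:prob}, and the last two subsections prove the corollary and the
lemma.

\subsection{Tangent Lines}
\label{sec:tangent}

Assume $q_1\ge\dots\ge q_n$, and let $x^*$ maximize $\Phi_1$ on $[0,1]$. Let
$L_t$ be the tangent line to $\Phi_t$ at $x^*$, and let $b_t$ be its slope. By
first-order optimality, $L_1\le\rho(q)$ on $[0,1]$. Since
$\Phi_1(0)=0<\Phi_1(1/2)$, we have $x^*>0$, and so $b_1\ge0$.

\begin{lemma}[Tangents]
\label{lem:tangent}
For $1\le t\le n$ we have $0\le b_t\le n-t+1$, and for all $x$,
\begin{equation}
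\label{eq:tangent}
 (1-q_tx)\bigl(x+L_{t+1}(x)\bigr)\le L_t(x).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the recurrence gives $b_{n+1}=0$ and
\[
 b_t=\gamma_t+(1-q_tx^*)\,b_{t+1},\qquad\text{where }
 \gamma_t=1-q_t\bigl(2x^*+\Phi_{t+1}(x^*)\bigr)\le1.
\]
Hence $b_t\le n-t+1$. Next, $\gamma_{t+1}<0$ implies $\gamma_t<0$. Indeed, with
$y=q_{t+1}x^*$, the assumption gives $0<y\le1$ and
$q_{t+1}(x^*+\Phi_{t+2}(x^*))>1-y$, so
\[
 1-\gamma_t\ge q_{t+1}\Bigl(2x^*+(1-y)\bigl(x^*+\Phi_{t+2}(x^*)\bigr)\Bigr)
 \ge2y+(1-y)^2>1.
\]
If $b_t<0$, then $\gamma_j<0$ for some $j\ge t$. Then $\gamma_1,\dots,\gamma_j$
are all negative, and the recurrence forces $b_1<0$, a contradiction.

Finally, the left side of \eqref{eq:tangent} is concave, since its
$x^2$-coefficient is $-q_t(1+b_{t+1})\le0$, and its tangent at $x^*$ is $L_t$.
\end{proof}

\subsection{Bounding the Remaining Cost}
\label{sec:induction}

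Fix a cluster $C$ with facility $c$. Just before round $t$ there are $N=n-t+1$
requests left; let $Y$ be those in $C$. Define the \emph{excess} $a_u$ of
$u\in Y$, and two averages, by
\[
 a_u=\min\bigl\{1,(d(c,F_{t-1})-r_u)^+\bigr\},\qquad
 a=\frac1N\sum_{u\in Y}a_u,\qquad
 w_t=\frac1N\sum_{s=t}^n(1+q_s).
\]
For $t=n+1$ both averages are taken to be $0$.

\begin{lemma}[Remaining cost]
\label{lem:remaining}
Conditioned on any history before round $t$,
\[
 \E[\ALG(Y)]\le1+L_t(a)+2w_tR(Y).
\]
\end{lemma}

At $t=1$ this gives $\E[\ALG(C)]\le1+\rho(q)+2(1+\bar q)R(C)$, and hence
Theorem~\ref{thm:prob}.

\begin{proof}
We use downward induction, the case $t=n+1$ being trivial. Put $a_u=r_u=0$ for
requests outside $C$, and condition further on $v_t=u$.

A request at distance $D$ from the open facilities pays $h_t(\min\{1,D\})$ in
expectation in round $t$, where $h_t(x)=q_tx+(1-q_tx)x$. Note that $h_t(0)=0$ and
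$h_t'\le1+q_t$ on $[0,1]$. If $u\in Y$, the triangle inequality gives
$a_u\le\min\{1,d(u,F_{t-1})\}\le a_u+2r_u$. So, whether or not $u\in Y$, round
$t$ contributes at most
\[
 h_t(a_u)+2(1+q_t)r_u
\]
to $\E[\ALG(Y)]$, and $u$ opens with probability at least $q_ta_u$. Using the
coin of this round, single out an event of probability exactly $q_ta_u$ on which
$u$ opens. This is the \emph{balanced opening}.

After a balanced opening, each $v\in Y\setminus\{u\}$ has a facility within
distance $r_u+r_v$ and arrives in a uniformly random later round. The expected
later cost is then at most
\[
 w_{t+1}\sum_{v\in Y\setminus\{u\}}(r_u+r_v)
 =2w_{t+1}\bigl(R(Y)-r_u\bigr)+w_{t+1}\sum_{v\in Y}(r_u-r_v).
\]
Otherwise we use the induction hypothesis. Excesses never increase and $L_{t+1}$
is nondecreasing, so the expected later cost is at most
\[
 1+L_{t+1}\Bigl(\frac{Na-a_u}{N-1}\Bigr)+2w_{t+1}\bigl(R(Y)-r_u\bigr).
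\]
(When $N=1$, the $L_{t+1}$ term is $0$, here and below.) Altogether,
\begin{equation}
\label{eq:step}
\begin{split}
 \E[\ALG(Y)\mid v_t=u]\le1+G(a_u)
 &+2\bigl[(1+q_t)r_u+w_{t+1}(R(Y)-r_u)\bigr]\\
 &+q_tw_{t+1}\,a_u\sum_{v\in Y}(r_u-r_v),
\end{split}
\end{equation}
where $G(x)=(1-q_tx)\bigl(x+L_{t+1}(\frac{Na-x}{N-1})\bigr)$.

Now average \eqref{eq:step} over the $N$ choices of $u$. Since $b_{t+1}\le N-1$,
the quadratic $G$ is concave. By Jensen's inequality and \eqref{eq:tangent}, the
average of $G(a_u)$ is at most $G(a)\le L_t(a)$. The square bracket averages to
$w_tR(Y)$. The last term has nonpositive average, because on $Y$ the excess is a
nonincreasing function of $r_u$, and so
\[
 \sum_{u,v\in Y}a_u(r_u-r_v)
 =\frac12\sum_{u,v\in Y}(a_u-a_v)(r_u-r_v)\le0.\qedhere
\]
\end{proof}

\subsection{The Two-Phase Sequence}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
The sequence is nonincreasing, and $2(1+\bar q)\le2(1+\alpha+\varepsilon)=2.588$.
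Also $\sum_{s\le t}q_s\ge\min\{t,\alpha n\}$. For $x\in[0,1]$, put
$y=(1-\alpha)nx$ and $\mu=\alpha/(1-\alpha)$. By \eqref{eq:exp},
\[
 \Phi_1(x)\le\int_0^n xe^{-x\min\{s,\alpha n\}}\,ds
 =1+(y-1)e^{-\mu y}\le1+\frac{e^{-(1+\mu)}}{\mu}<1.587.
\]
Thus $1+\rho(q)<2.587$, and Theorem~\ref{thm:prob} applies.
\end{proof}

\subsection{Adversarial Order}

This is the ring argument of Meyerson~\cite{Mey01} and Fotakis~\cite{Fot08},
also used in~\cite{HJ26}. We include it for completeness.

\begin{proof}[Proof of Lemma~\ref{lem:adv}]
Let $m\ge2$ be the least integer with $m^m\ge n$, so that
$m=O(\log n/\log\log n)$. Fix a cluster $C$ and let $\bar r=R(C)/k$. Place
$u\in C$ in ring $j$, for the least $j\ge0$ with $r_u\le m^j\bar r$. Since
$r_u\le k\bar r$, only the rings $0,\dots,m$ are used.

In each round, the expected connection cost is at most $1/\varepsilon$ times the
probability of opening. So the requests of a ring, up to and including the first
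one that opens, pay at most $1+1/\varepsilon$ in expectation. Any later request
$u$ of ring $j$ has a facility within distance
$r_u+m^j\bar r\le(m+1)r_u+\bar r$, and pays at most twice this in expectation.
Therefore $\E[\ALG(C)]\le(m+1)(1+1/\varepsilon)+2(m+2)R(C)$.
\end{proof}

\begin{thebibliography}{KNR23}

\bibitem[Fot08]{Fot08}
Dimitris Fotakis.
On the competitive ratio for online facility location.
\emph{Algorithmica} 50(1):1--57, 2008.

\bibitem[GLR26]{GLR26}
Fabrizio Grandoni, Stefano Leonardi, and Matteo Russo.
Metric facility location under batched random order.
arXiv:2611.04920, 2026.

\bibitem[GS21]{GS21}
Anupam Gupta and Sahil Singla.
Random-order models.
In \emph{Beyond the Worst-Case Analysis of Algorithms}.
Cambridge University Press, 2021.

\bibitem[HJ26]{HJ26}
Yichen Huang and Shaofeng H.-C. Jiang.
The power of arrival times in random-order online facility location.
arXiv:2607.10564, 2026.

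\bibitem[KNR23]{KNR23}
Haim Kaplan, David Naori, and Danny Raz.
Almost tight bounds for online facility location in the random-order model.
In \emph{SODA}, 2023. arXiv:2207.08783.

\bibitem[Mey01]{Mey01}
Adam Meyerson.
Online facility location.
In \emph{FOCS}, pages 426--431, 2001.

\bibitem[PT26]{PT26}
Bo Peng and Zhihao Gavin Tang.
Random-order online facility location beyond uniform opening costs.
arXiv:2607.22496, 2026.

\end{thebibliography}
\end{document}
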